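\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\tD}{{\widetilde D}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\SO}{\operatorname{SO}}

\title[Lattice points in a rotated polytope]{Tail and mean of the lattice point error of a randomly rotated polytope}
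\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dilate a convex polytope of $\R^d$ by a factor $R$, rotate and translate it at random, and let $D_R$ be the number of its integral points minus its volume. For $d\geq 3$ and $0<\beta<d-1$, we prove that the probability of $|D_R|>R^\beta$ is asymptotic to an explicit constant times $R^{-\beta}\log^{d-1}R$. The constant is the product of a sum over flags of faces and of a spline function of $\beta$. It follows that the mean of $|D_R|$ is asymptotic to an explicit multiple of $\log^d R$. The same formulas hold for polygons with Diophantine angles, and the mean has exact order $\log^2R$ for every convex polygon. This closes the gap in the $L^1$ estimates of Brandolini, Colzani and Travaglini. We also obtain the tail, and the order of the mean, when the polytope is only rotated.
\end{abstract}
\maketitle
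\tableofcontents

\section{Introduction}

Let $\p\subset\R^d$ be a convex polytope of dimension $d\geq2$ and of volume $|\p|$. For $\sigma\in\SO(d)$ and $x\in\R^d/\Z^d$, put
$$
D_R(\sigma,x)=\#\bigl(R\sigma\p\cap(x+\Z^d)\bigr)-R^d|\p|.
$$
We study the size of $D_R$ for $R\to+\infty$, when $\sigma$ is distributed according to the Haar measure. In the \emph{translated model}, $x$ is uniform and independent of $\sigma$. In the \emph{fixed model}, $x=0$.

The simplest case is a triangle in the translated model. If its angles are Diophantine (Definition \ref{def:dioph}), our results read
\begin{equation}\label{eq:triangle}
\PP(|D_R|>R^\beta)\sim\frac{3(1-\beta)}{2\pi^2}\,\frac{\log R}{R^\beta},
\qquad
\E|D_R|\sim\frac{3}{4\pi^2}\log^2R,
\end{equation}
for $0<\beta<1$.

\bigskip

In dimension $d\geq3$, no arithmetic condition is needed. For every convex polytope, in both models, and for $0<\beta<d-1$, we prove (Theorem \ref{th:tail}) that
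\begin{equation}\label{eq:intro-tail}
\PP(|D_R|>R^\beta)\sim\frac{2^{d-1}\kappa(\p)}{d!\,\zeta(d)}\;V_d(\beta)\,\frac{\log^{d-1}R}{R^\beta}.
\end{equation}
Here $V_d$ is piecewise polynomial. The number $\kappa(\p)>0$ is a sum of integrals of Bernoulli polynomials, indexed by the directions of the flags of faces of $\p$. In the translated model, we can integrate (\ref{eq:intro-tail}) and we get (Theorem \ref{th:mean})
\begin{equation}\label{eq:intro-mean}
\E|D_R|\sim\frac{2^{d-1}(d^d-d!)}{(d!)^3\,\zeta(d)}\;\kappa(\p)\,\log^dR .
\end{equation}
In the fixed model, $\E|D_R|$ has exact order $\log^dR$. For an arbitrary convex polygon in the translated model, it has exact order $\log^2R$ (Theorem \ref{th:polygon}).

Here is the plan of the proof.

Each primitive vector $m\in\Z^d$ defines a family of parallel hyperplanes which covers $x+\Z^d$. Adding the volumes of the sections of $R\sigma\p$ by these hyperplanes gives a Riemann sum in one variable. Its error $D_m$ is a combination of Bernoulli polynomials, and $D_R$ is the sum of the $D_m$. The term $D_m$ is large only if $\sigma^{-1}m$ is almost orthogonal to some faces of $\p$. We then say that $m$ is \emph{resonant}.

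We show that a large value of $D_R$ is almost always due to a single resonant vector. This is the main point, and it is not obvious, because the vectors $\sigma^{-1}m$ make fixed angles with one another. For a square, resonant vectors do come in pairs. In dimension at least three, we separate two resonant vectors by rotating the lattice around the shorter one. Either this destroys the resonance of the longer one, or it produces two independent lattice vectors in one small ellipsoid, which is a rare event (Lemma \ref{lem:two-ellipsoids}). There remains to compute the law of one resonance. In logarithmic coordinates, the possible shapes of a resonance fill a polytope, and $V_d(\beta)$ is the volume of a section of this polytope.

\bigskip

The study of the error for polygons goes back to Hardy and Littlewood \cite{HL}. Bounds by powers of $\log R$ for its average over rotations are due to B.~Randol \cite{Ra} and M.~Tarnopolska-Weiss \cite{TW}. In \cite{BCT}, L.~Brandolini, L.~Colzani and G.~Travaglini estimated the $L^p$ norms of $D_R$ in the translated model. For a simplex and $p>1$, they found the exact order $R^{(d-1)(1-1/p)}$. For $p=1$, they obtained the upper bound $\log^dR$ and, for a simplex, the lower bound $\log^{d-1}R$. We know of no published work which closes this gap.

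Two neighbouring questions have been studied more. M.~Skriganov \cite{Sk} proved that the error is $O(\log^{d-1+\varepsilon}R)$ for almost every rotation. H.~Kesten \cite{Ke} found a Cauchy limit law for the discrepancy of random circle rotations. D.~Dolgopyat and B.~Fayad \cite{DF} extended it to toral translations and random boxes, through a Poisson law for small denominators. The reduction to a few resonant frequencies is an idea of these works. They concern typical values of the error. The mean is governed instead by values of size $R^\beta$, and in our setting the shape of the polytope is fixed.

\bigskip

Two constants are not determined here: that of the mean in the fixed model, and that of a polygon whose angles are not Diophantine.

\section{Notations and basic facts}

\subsection{Conventions}
We write $\e(z)=e^{2\pi iz}$ and $\ell=\log R$, and we assume that $R$ is large. The constants implied by $\ll$, $\asymp$ and $O$ may depend on $\p$. The volume of the unit ball is $\omega_d$. All ellipsoids are centered at $0$.

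We denote by $B_d$ the periodic function which agrees on $[0,1]$ with the Bernoulli polynomial of degree $d$. As $d\geq2$, it is Lipschitz, and
\begin{equation}\label{eq:bernoulli}
B_d(\theta)=-d!\sum_{k\neq0}\frac{\e(k\theta)}{(2\pi ik)^d}.
\end{equation}

\subsection{Flags and their directions}
A \emph{flag} of $\p$ is a chain of faces $\phi=(\f_0\subset\dots\subset\f_d=\p)$ with $\dim\f_k=k$. Its vertex is denoted by $v_\phi$. Its \emph{direction} is the chain $L=(L_1,\dots,L_d)$, where $L_k=\lin\f_k$ is the linear space parallel to $\f_k$. The set of flags of direction $L$ is denoted by $\Phi_L$.

For each direction $L$, we fix an orthonormal basis $(e_1,\dots,e_d)$ such that $e_1,\dots,e_k$ span $L_k$. If $\xi\in\R^d$ has coordinates $\xi_k$ in this basis, we put
$$
r_k(\xi)=(\xi_1^2+\dots+\xi_k^2)^{1/2},\qquad
w_L(\xi)=\prod_{k=1}^d\frac{\xi_k}{r_k(\xi)^2}.
$$
For $\phi\in\Phi_L$, the outer unit normal to $\f_{k-1}$ in $\f_k$ is $\pm e_k$. Let $\epsilon_\phi$ be the product of these $d$ signs.

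\begin{definition}\label{def:kappa}
Let $\Gamma_L$ be the closure, in $(\R/\Z)^{\Phi_L}$, of the group of points $(s+\langle\eta,v_\phi\rangle)_\phi$. Here $\eta\in\R^d$, while $s\in\R$ in the translated model and $s=0$ in the fixed model. We give $\Gamma_L$ its Haar probability measure and we put
$$
Y_L(\theta)=\sum_{\phi\in\Phi_L}\epsilon_\phi B_d(\theta_\phi),\qquad
\kappa_L=\int_{\Gamma_L}|Y_L(\theta)|\,d\theta,\qquad
\kappa(\p)=\sum_L\kappa_L.
$$
\end{definition}

\begin{lemma}\label{lem:positive}
In both models, $\kappa(\p)>0$.
\end{lemma}
\begin{proof}
The group $\Gamma_L$ of the translated model contains that of the fixed model. So it is enough to find $L$ such that
$$
\eta\mapsto\sum_{\phi\in\Phi_L}\sum_{k\neq0}\epsilon_\phi k^{-d}\,\e(\langle\eta,kv_\phi\rangle)
$$
is not identically zero. The vertices $v_\phi$, $\phi\in\Phi_L$, are distinct. Indeed, in the highest dimension where two such flags differ, they contain two parallel facets of the same face, and these are disjoint. Moreover, a line contains at most two vertices of $\p$.

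If $\p\neq-\p$, there is a vertex $v\neq0$ such that $-v$ is not a vertex. Let $L$ be the direction of a flag with vertex $v$. Among the $v_\phi$ which are non zero multiples of $v$, exactly one is shortest. It occurs only once as a frequency in the sum above.

If $\p=-\p$, the frequency $v_\phi$ occurs exactly for $(\phi,1)$ and $(-\phi,-1)$. The two coefficients are equal, since $\epsilon_{-\phi}=(-1)^d\epsilon_\phi$.
\end{proof}

\begin{example}\label{ex:kappa}
Consider the translated model, and let $U,U'$ be independent and uniform in $[0,1]$. A simplex has $(d+1)!/2$ directions, each with two flags. Thus
$$
\kappa(\p)=\frac{(d+1)!}{2}\,\E|B_d(U)-B_d(U')|,
$$
whatever its shape.

For a polygon, the directions are those of the sides. If only one side has direction $L$, then $\kappa_L=\E|B_2(U)-B_2(U')|=\frac1{12}$. If there are two, $\Gamma_L$ is invariant under a common shift of the two coordinates belonging to the second side. The average of the corresponding terms of $Y_L$ over this shift is zero. So $\kappa_L\geq\frac1{12}$.
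\end{example}

\subsection{The function $V_d$}
For $0<\beta<d-1$, let $V_d(\beta)$ be the volume, for the measure $dy_1\cdots dy_{d-1}$, of the polytope
\begin{equation}\label{eq:section}
-1\leq y_1\leq\dots\leq y_d,\qquad y_d\geq0,\qquad y_1+\dots+y_d=-\beta .
\end{equation}
Put $z_k=y_k+1$ and forget the order of the coordinates. The conditions become $z_k\geq0$, $\max z_k\geq1$, $\sum z_k=d-\beta$. By inclusion and exclusion,
$$
V_d(\beta)=\frac1{d!\,(d-1)!}\sum_{j=1}^{d}(-1)^{j-1}\binom dj(d-j-\beta)_+^{d-1}.
$$
This number is positive. For instance, $V_2(\beta)=1-\beta$. When $\beta$ varies, $z$ describes a simplex of volume $d^d/d!$ with a unit cube removed. Hence
\begin{equation}\label{eq:intV}
\int_0^{d-1}V_d(\beta)\,d\beta=\frac{d^d-d!}{(d!)^2}.
\end{equation}

\subsection{The Fourier transform of $\p$}
Let $\widehat\p(\xi)=\int_\p\e(-\langle\xi,y\rangle)\,dy$. We define the \emph{amplitudes}
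$$
a_L(\xi)=\prod_{k=1}^d\frac1{R^{-1}+r_k(\xi)},\qquad a(\xi)=\max_La_L(\xi).
$$
The next lemma is classical, see \cite{TW}, \cite{Sk}, \cite{DLR}.

\begin{lemma}\label{lem:stokes}
We have $R^d|\widehat\p(R\xi)|\ll a(\xi)$. If $\xi$ is not orthogonal to any edge of $\p$, then
$$
\widehat\p(\xi)=(-2\pi i)^{-d}\sum_Lw_L(\xi)\sum_{\phi\in\Phi_L}\epsilon_\phi\,\e(-\langle\xi,v_\phi\rangle).
$$
\end{lemma}
\begin{proof}
Let $I_\f$ be the integral of $\e(-\langle\xi,y\rangle)$ over a face $\f$, and let $\xi_\f$ be the projection of $\xi$ on $\lin\f$. If $\xi_\f\neq0$, the divergence theorem gives
$$
I_\f=\frac1{-2\pi i}\sum_\g\frac{\langle\xi,n_\g\rangle}{|\xi_\f|^2}\,I_\g,
$$
where $\g$ runs over the facets of $\f$, with outer unit normals $n_\g$. The formula follows by iteration. For the bound, we stop the iteration as soon as $|\xi_\f|\leq1$ and we use $I_\f\ll1$.
\end{proof}

\section{Decomposition of the error}

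\subsection{One family of hyperplanes}
Let $\CP$ be a set of representatives of the primitive vectors of $\Z^d$ modulo sign. Two distinct elements of $\CP$ are linearly independent. For $m\in\CP$, we write $\xi^m=\sigma^{-1}m$ and $a_m=a(\xi^m)$.

The Fourier coefficient of $x\mapsto D_R(\sigma,x)$ at $n\neq0$ is $R^d\widehat\p(R\sigma^{-1}n)$. We collect the frequencies which are multiples of $m$:
$$
D_m(\sigma,x)=\sum_{k\neq0}R^d\,\widehat\p(kR\xi^m)\,\e(k\langle m,x\rangle).
$$
We discard the null set of rotations for which some $\xi^m$ is orthogonal to an edge. By Lemma \ref{lem:stokes} and (\ref{eq:bernoulli}),
\begin{equation}\label{eq:Dm}
D_m=\frac{(-1)^{d+1}}{d!}\sum_Lw_L(\xi^m)\sum_{\phi\in\Phi_L}\epsilon_\phi\,
B_d\bigl(\langle m,x\rangle-R\langle\xi^m,v_\phi\rangle\bigr).
\end{equation}

\begin{lemma}\label{lem:sup}
There is a constant $C_0$ such that $|D_m|\leq C_0a_m$ for all $x$.
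\end{lemma}
\begin{proof}
If $r_{d-1}(\xi^m)\geq1/R$ for all directions $L$, then $a(k\xi^m)\leq4k^{-2}a_m$, and we apply Lemma \ref{lem:stokes}.

Otherwise $a_m\gg R^{d-1}/|m|$. Let $F$ be the density of the image under $\langle m,\cdot\rangle$ of the Lebesgue measure of $R\sigma\p$. It is continuous, and unimodal by Brunn's theorem. By the Poisson formula, $D_m=\sum_{j\in\Z}F(j+\langle m,x\rangle)-\int F$. This difference is bounded by the total variation of $F$, which is $2\max F\ll R^{d-1}/|m|$.
\end{proof}

\subsection{Truncation}
Fix a smooth probability density supported in the unit ball, and let $\psi$ be its rescaling to the ball of radius $R^{-2d}$. We put $\tD_m=D_m*\psi$, the convolution being in $x$. Then $|\tD_m|\leq C_0a_m$. Let $\CP_R=\{m\in\CP:|m|\leq R^{3d}\}$.

\begin{lemma}\label{lem:truncation}
In both models, $D_R=\sum_{m\in\CP_R}\tD_m+\rho$, with $\E|\rho|\ll1$.
\end{lemma}
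\begin{proof}
The Fourier coefficients of $D_R*\psi$ are $O_A(R^d(R^{-2d}|n|)^{-A})$ for every $A$. So the frequencies $|n|>R^{3d}$ contribute $O(1)$.

Next, $|D_R-D_R*\psi|$ is at most the number of points of $x+\Z^d$ at distance $\leq R^{-2d}$ from the boundary of $R\sigma\p$. In the translated model, the mean of this number is a volume, and it is $O(1)$. In the fixed model, only $O(R^d)$ points $n$ are involved. If $n\neq0$, then $\sigma^{-1}n$ is uniform on a sphere of radius $\geq1$. It lies within $R^{-2d}$ of a given hyperplane with probability $O(R^{-d})$.
\end{proof}

\subsection{Lattice vectors in an ellipsoid}
For an ellipsoid $\mathcal B$, let $N(\mathcal B)$ be the number of $m\in\CP$ such that $\xi^m\in\mathcal B$. We use three known facts.

(a) Suppose that a symmetric convex plane set of area $s$ contains two independent vectors of a lattice of covolume $H$. Then $H\leq s$, and the set contains $O(s/H)$ lattice points. This follows from Pick's formula.

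(b) Let $d\geq3$. For a rational plane $W\subset\R^d$, let $H(W)\geq1$ be the covolume of $W\cap\Z^d$. The number of planes with $H(W)\leq s$ is $O(s^d)$ (W.~Schmidt \cite{Sch}).

(c) If $s$ is the area of the section of $\mathcal B$ by a uniformly distributed plane through $0$, then $\E(s^d)=\pi^d\omega_d^{-2}|\mathcal B|^2$ (H.~Furstenberg and I.~Tzkoni \cite{FT}).

\begin{lemma}\label{lem:moments}
For every ellipsoid $\mathcal B$, the number $N=N(\mathcal B)$ satisfies
$$
\E N\ll|\mathcal B|,\qquad \E\bigl(N(N-1)\bigr)\ll|\mathcal B|^2 .
$$
\end{lemma}
\begin{proof}
Let $\varrho$ be the radius of $\mathcal B$ in a uniformly distributed direction. Then $\E N=\sum_m\PP(|m|\leq\varrho)\ll\E\varrho^d=|\mathcal B|/\omega_d$.

If $d=2$, the second bound follows from (a). Let $d\geq3$. We sort the pairs of vectors according to the plane $W$ which they span. The area of $W\cap\sigma\mathcal B$ has the law of the variable $s$ of (c). Using (a), (b) and (c) in turn, we obtain
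$$
\E\bigl(N(N-1)\bigr)\ll\E\sum_{H(W)\leq s}\frac{s^2}{H(W)^2}\ll\E(s^d)\ll|\mathcal B|^2 .\qedhere
$$
\end{proof}

\begin{definition}\label{def:standard}
A \emph{standard ellipsoid} is a set $\{\sum_k\xi_k^2/t_k^2\leq4d\}$, written in the coordinates of some direction $L$, where the $t_k$ are integral powers of $2$ and
$$
(2R)^{-1}<t_1\leq\dots\leq t_d,\qquad 1\leq t_d\leq2R^{3d}.
$$
\end{definition}

There are $O(\ell^d)$ standard ellipsoids. Their volumes belong to a geometric progression of ratio $2$, and each volume occurs $O(\ell^{d-1})$ times. Let $m\in\CP_R$ and let $L$ be a direction. The conditions $t_k\leq R^{-1}+r_k(\xi^m)<2t_k$ define a standard ellipsoid $\mathcal B$, and
\begin{equation}\label{eq:attached}
\xi^m\in\mathcal B,\qquad a_L(\xi^m)\asymp1/|\mathcal B|.
\end{equation}
\emph{From now on, sums over $m$ run over $\CP_R$.}

\begin{proposition}\label{prop:amplitudes}
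We have $\sum_m\E a_m\ll\ell^d$. For $\lambda\geq1$, we have
\begin{gather}
\sum_m\PP(a_m>\lambda)\ll\ell^{d-1}/\lambda,\label{eq:E1}\\
\sum_m\E\bigl(a_m^2\one_{a_m\leq\lambda}\bigr)\ll\ell^{d-1}\lambda,\label{eq:E2}\\
\E\Bigl(\sum_ma_m\one_{a_m\leq\lambda}\Bigr)^2\ll\ell^{2d}\lambda.\label{eq:E3}
\end{gather}
\end{proposition}
\begin{proof}
We use (\ref{eq:attached}) for a direction where $a_L(\xi^m)=a_m$. The first three bounds follow by summing $\E N(\mathcal B)\ll|\mathcal B|$ over standard ellipsoids. The sum in (\ref{eq:E3}) is $\ll\sum_{|\mathcal B|\gg1/\lambda}N(\mathcal B)/|\mathcal B|$. By Lemma \ref{lem:moments}, each term has $L^2$ norm $\ll1+|\mathcal B|^{-1/2}\ll\lambda^{1/2}$.
\end{proof}

\section{Two simultaneous resonances}

\subsection{Dimension at least three}
We begin with an estimate for sublevel sets. It is of the kind used by D.~Kleinbock and G.~Margulis \cite{KM} in their non divergence theorem.

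\begin{lemma}\label{lem:doubling}
Let $d\geq3$ and let $\Sigma\subset\R^d$ be a Euclidean sphere of dimension $d-2$, with any center, and with uniform measure $\nu$. Let $\mathcal B$ be an ellipsoid and let $t\geq1$. If $\Sigma\not\subset t\mathcal B$, then $\nu(\mathcal B)\ll t^{-1/2}\,\nu(t\mathcal B)$.
\end{lemma}
\begin{proof}
Write $\mathcal B=\{Q\leq1\}$, with $Q$ a quadratic form. Choose as a pole of $\Sigma$ a point where $Q>t^2$. It is enough to prove the inequality on each meridian $\theta\in[0,\pi]$, for the measure $\sin^{d-3}\theta\,d\theta$.

Let $I$ be a component of $\{Q\leq t^2\}$ on the meridian, and let $J=I\cap\{Q\leq1\}$. We have $Q=t^2$ at one end of $I$. In the coordinate $u=\tan(\frac\theta2-\frac\pi4)\in[-1,1]$, the function $P=(1+u^2)^2Q$ is a polynomial of degree $\leq4$. The Remez inequality gives
$$
t^2\leq\sup_IP\leq(4|I|/|J|)^4\sup_JP\leq4\,(4|I|/|J|)^4,
$$
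where lengths are measured in $u$. So $|J|\ll t^{-1/2}|I|$, and the same holds for lengths in $\theta$. Finally, the sine is concave on $[0,\pi]$, so the maximum of $\sin^{d-3}\theta$ on $I$ is bounded by a constant times its mean on $I$.
\end{proof}

\begin{lemma}\label{lem:two-ellipsoids}
Let $d\geq3$ and let $\mathcal B,\mathcal B'$ be ellipsoids of volume $\leq\delta\leq1$. Then
$$
\sum_{m\neq m'}\PP\bigl(\xi^m\in\mathcal B,\ \xi^{m'}\in\mathcal B'\bigr)\ll\delta^{1+\frac1{4d+1}}.
$$
\end{lemma}
\begin{proof}
By symmetry, we may restrict the sum to $|m'|\leq|m|$. Fix such a pair, and condition on $v=\xi^{m'}$. Then $\xi^m$ is uniformly distributed on a sphere
$$
\Sigma=\{pv+\eta\ :\ \eta\perp v,\ |\eta|=q|v|\},\qquad q>0,\quad p^2+q^2\geq1 .
$$
Let $t\geq1$. We claim that
\begin{equation}\label{eq:trapped}
\Sigma\subset t\mathcal B\ \Longrightarrow\ N(2t\mathcal B)\geq2 .
\end{equation}
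Suppose that $\Sigma\subset t\mathcal B$. As $t\mathcal B$ is convex and symmetric, it contains $pv$ and the ball of radius $q|v|$ of $v^\perp$. If $|p|\geq\frac12$, then $2t\mathcal B$ contains both $v$ and $\xi^m$. Otherwise $q\geq\frac12$, and $2t\mathcal B$ contains all vectors of $v^\perp$ of length $\leq|v|$. Let $(b_i)$ be the standard basis of $\Z^d$ and choose $j$ with $m'_j\neq0$. The integral vectors $m'_jb_i-m'_ib_j$, $i\neq j$, are independent, orthogonal to $m'$, and of length $\leq|m'|$. There are $d-1\geq2$ of them. This proves (\ref{eq:trapped}).

Put $N=N(2t\mathcal B)$ and $N'=N(\mathcal B')$. We apply Lemma \ref{lem:doubling} when $\Sigma\not\subset t\mathcal B$, and (\ref{eq:trapped}) otherwise. Summing over the pairs, we obtain the bound
$$
O(t^{-1/2})\,\E(NN')+\E(NN'\one_{N\geq2}).
$$
Now $NN'\leq N'+NN'\one_{N\geq2}$, and
$$
NN'\one_{N\geq2}\leq2N(N-1)+2N'(N'-1).
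$$
By Lemma \ref{lem:moments}, our sum is $\ll t^{-1/2}\delta+t^{2d}\delta^2$. We take $t=\delta^{-2/(4d+1)}$.
\end{proof}

\subsection{The estimate for amplitudes}
In the plane, there is no rotation around a vector. We replace it by an arithmetic hypothesis.

\begin{definition}\label{def:dioph}
An angle $\alpha$ is \emph{Diophantine} if there are $c>0$ and $A\geq1$ such that $|\sin(\alpha-\arg z)|\geq c|z|^{-A}$ for all non zero $z\in\Z[i]$. We call $\p$ \emph{admissible} if $d\geq3$, or if $d=2$ and the angle between any two non parallel sides of $\p$ is Diophantine.
\end{definition}

Almost every angle is Diophantine. So is every angle whose tangent is an irrational algebraic number, by Liouville's theorem.

\begin{proposition}\label{prop:pairs}
Let $L,L'$ be two directions. Assume that $\p$ is admissible, or that $L=L'$. There is $c>0$ such that, for every $\gamma>0$, for $R$ large and $\lambda\geq R^\gamma$,
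\begin{equation}\label{eq:pairs}
\sum_{m\neq m'}\PP(b_{m,m'}>\lambda)\leq\lambda^{-1-c},
\end{equation}
where $b_{m,m'}=\min\bigl(a_L(\xi^m),a_{L'}(\xi^{m'})\bigr)$. Consequently,
\begin{equation}\label{eq:pairs-mean}
\sum_{m\neq m'}\E\bigl(b_{m,m'}\one_{b_{m,m'}>R^\gamma}\bigr)=o(1).
\end{equation}
\end{proposition}
\begin{proof}
We obtain (\ref{eq:pairs-mean}) by integrating (\ref{eq:pairs}). It is enough to prove (\ref{eq:pairs}) with an extra factor $R^{o(1)}$. For $d\geq3$, we apply Lemma \ref{lem:two-ellipsoids} to the $O(\ell^{2d})$ pairs of standard ellipsoids of volume $\ll1/\lambda$.

Let $d=2$, and identify $\Z^2$ with $\Z[i]$. If $a_L(\xi)>\lambda$, then $|\xi|<R$, and $\xi$ makes an angle $O(\lambda^{-1}|\xi|^{-2})$ with the line $L_1^\perp$. There are $O(\ell^2)$ dyadic ranges $M\leq|m|<2M$, $M'\leq|m'|<2M'$. We fix one, and by symmetry we assume $M\leq M'$. Each probability in (\ref{eq:pairs}) is $\ll1/(\lambda M'^2)$. It is zero unless
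\begin{equation}\label{eq:angle}
|\sin(\alpha-\arg(m'\overline m))|\ll\frac1{\lambda M^2},
\end{equation}
where $\alpha$ is the angle from $L_1$ to $L_1'$. So we must show that the number $T$ of pairs satisfying (\ref{eq:angle}) is at most $R^{o(1)}M'^2\lambda^{-c}$.

Suppose that $L=L'$, and fix $m$. Then $m'$ lies in a rectangle centered at $0$, of area $\ll M'^2/(\lambda M^2)$, which also contains $m$. By fact (a), $T\ll M'^2/\lambda$.

Suppose that $\alpha$ is Diophantine. The Gaussian integer $z=m'\overline m$ lies in a rectangle centered at $0$, of length $\ll MM'$ and of area $\ll M'^2/\lambda$. If two values of $z$ are independent, there are $O(M'^2/\lambda)$ values, by (a). Otherwise, all values are integral multiples of one vector $z_0$. Then (\ref{eq:angle}) gives $|z_0|\gg\lambda^{1/A}$, so there are $O(M'^2\lambda^{-1/A})$ values. Each $z$ has at most $R^{o(1)}$ divisors in $\Z[i]$, and the bound on $T$ follows.
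\end{proof}

\section{The law of one resonance}

Let $L(\xi)$ be a direction for which $a_L(\xi)=a(\xi)$, ties being broken by a fixed order. We put
$$
c_d=\frac{2^{d-1}}{d!\,\zeta(d)}.
$$
The following result holds in both models, for every convex polytope.

\begin{proposition}\label{prop:one}
Let $0<\beta<d-1$ and $\lambda=R^{\beta+o(1)}$. For every direction $L$,
$$
\sum_m\PP\bigl(L(\xi^m)=L,\ |\tD_m|>\lambda\bigr)
=\bigl(c_d\,\kappa_LV_d(\beta)+o(1)\bigr)\frac{\ell^{d-1}}\lambda .
$$
\end{proposition}
\begin{proof}
We use the coordinates of $L$. We fix small numbers $\varepsilon,h,\delta>0$. We shall let $R\to\infty$, then $\varepsilon\to0$, then $h\to0$, and finally $\delta\to0$.

\medskip\noindent\emph{1) Cells.}
For $i\in\Z^d$, let $Q_i$ be the set of $\xi$ such that
$$
e^{hi_d}\leq|\xi|<e^{h(i_d+1)},\qquad
e^{h(i_k-i_d)}\leq\frac{|\xi_k|}{|\xi|}<e^{h(i_k-i_d+1)}\quad(k<d).
$$
Put $W_i=e^{-h(i_1+\dots+i_d)}$ and $y=hi/\ell$. We say that $i$ is \emph{good} if
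\begin{equation}\label{eq:good}
y_1\geq-1+\varepsilon,\qquad y_{k+1}\geq y_k+\varepsilon\quad(k<d),\qquad y_d\geq\varepsilon .
\end{equation}
Let $\CG$ be the set of good $i$ such that $\delta\lambda\leq W_i\leq\lambda/\delta$. All the terms $o(1)$ below are uniform in $i\in\CG$.

On a good cell, we have $r_k\sim|\xi_k|$ and $R^{-1}=o(r_1)$. So $a_L$ and $|w_L|$ are both equal to $W_ie^{O(h)}$.

Let $L'\neq L$ be another direction, with functions $r'_k$. If $L'_k=L_k$, then $r'_k=r_k$. Otherwise, $L'_k$ contains a fixed vector whose last non zero coordinate has index $j>k$, and so $r'_k\gg|\xi_j|\gg R^\varepsilon r_k$. Therefore $a_{L'}$ and $w_{L'}$ are $o(W_i)$, and $L(\xi)=L$ on the cell.

If $i\in\CG$ and $\xi\in Q_i$, then $a(\xi)\geq1$, hence $|\xi|\leq R^{d-1}$. So all the vectors $m\in\CP$ which concern this cell belong to $\CP_R$. Moreover, the convolution with $\psi$ changes each factor $B_d$ of (\ref{eq:Dm}) by $o(1)$. Thus, for $\xi^m\in Q_i$,
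\begin{equation}\label{eq:local}
|\tD_m|=\frac{W_ie^{O(h)}}{d!}\bigl(|Y_L(\Theta)|+o(1)\bigr),
\end{equation}
where $\Theta=(\langle m,x\rangle-R\langle\xi^m,v_\phi\rangle)_{\phi\in\Phi_L}\in\Gamma_L$.

\medskip\noindent\emph{2) The other cells are negligible.}
Suppose that $L(\xi^m)=L$ and $|\tD_m|>\lambda$. Then $a_L(\xi^m)>\lambda/C_0$.

If the cell of $\xi^m$ is good but does not belong to $\CG$, then $a_m\gg\lambda/\delta$, since $\delta$ is small. By (\ref{eq:E1}), this case contributes $O(\delta\ell^{d-1}/\lambda)$.

If the cell is not good, the standard ellipsoid (\ref{eq:attached}) violates one of the inequalities
$$
t_1\geq R^{-1+2\varepsilon},\qquad t_{k+1}\geq R^{2\varepsilon}t_k,\qquad t_d\geq R^{2\varepsilon}.
$$
Indeed, together they imply $|\xi_k|\asymp t_k$, hence (\ref{eq:good}). There are $O(\varepsilon\ell^{d-1})$ such ellipsoids of each volume, and the volume is $\ll1/\lambda$. By Lemma \ref{lem:moments}, this case contributes $O(\varepsilon\ell^{d-1}/\lambda)$.

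\medskip\noindent\emph{3) The mass of a cell.}
Let $i\in\CG$ and $M=e^{hi_d}\geq R^\varepsilon$. The number of $m\in\CP$ with $M\leq|m|<e^hM$ is asymptotic to
$$
\frac{\omega_d}{2\zeta(d)}(e^{dh}-1)M^d.
$$
The unit vector $u=\xi^m/|m|$ is uniform on a sphere of area $d\omega_d$. The conditions defining $Q_i$ confine it to a set $U_i$ close to the two poles $\pm e_d$, of probability asymptotic to
$$
\frac2{d\omega_d}\prod_{k<d}2(e^h-1)e^{h(i_k-i_d)}.
$$
Multiplying, we find
\begin{equation}\label{eq:mass}
\sum_m\PP(\xi^m\in Q_i)=\frac{2^{d-1}}{\zeta(d)}\,\frac{h^d}{W_i}\,e^{O(h)}.
\end{equation}

\medskip\noindent\emph{4) The phases.}
Choose $m\in\CP$ uniformly with $M\leq|m|<e^hM$, and choose $u$ uniformly in $U_i$, independently of each other and of $x$. We claim that the law of $\Theta$ tends to the Haar measure of $\Gamma_L$, uniformly in $i\in\CG$.

We use Weyl's criterion. Let $(n_\phi)$ be a character which is non trivial on $\Gamma_L$, and put $v=\sum n_\phi v_\phi$. In the translated model, its mean is zero if $\sum n_\phi\neq0$. In all remaining cases $v\neq0$, and we must show that the mean of $\e(-R|m|\langle u,v\rangle)$ tends to zero.

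Suppose first that $v_j\neq0$ for some $j<d$. We parametrize each half of $U_i$ by $(u_1,\dots,u_{d-1})$. The density is constant up to a factor $1+o(1)$. Fix all variables but $u_j$, which describes two intervals of length $(e^h-1)e^{h(i_j-i_d)}$. The derivative of the phase is $-R|m|(v_j-v_du_j/u_d)$. It is monotone, and its absolute value is $\gg RM$. By one integration by parts, the mean is $O_{h,v}(R^{-1}e^{-hi_j})+o(1)$. This is $o(1)$ by (\ref{eq:good}).

Suppose now that $v=v_de_d$. Fix $u$. The phase is $\tau|m|$, with $|\tau|\asymp_vR$ and $R\leq M^{1/\varepsilon}$. The mean over $m$ tends to zero by Lemma \ref{lem:corput} of the appendix. This proves the claim.

Let $G(z)$ be the Haar measure of $\{|Y_L|>d!\,z\}$. It is a non increasing function, and $\int_0^\infty G=\kappa_L/d!$. By (\ref{eq:local}) and the claim, there is a constant $C$ such that the event $|\tD_m|>\lambda$ carries a proportion of the mass (\ref{eq:mass}) which lies between
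$$
G(e^{Ch}\lambda/W_i)-o(1)\qquad\text{and}\qquad G(e^{-Ch}\lambda/W_i)+o(1).
$$

\medskip\noindent\emph{5) Summation.}
Let $j$ be an integer such that $z_j=\lambda e^{-jh}\in[\delta,1/\delta]$. The number of such $j$ is bounded when $R\to\infty$, and $jh/\ell\to\beta$. The number of $i\in\CG$ with $W_i=e^{jh}$ is
$$
\bigl(V_d(\beta)+O(\varepsilon)+o(1)\bigr)(\ell/h)^{d-1},
$$
by comparison of (\ref{eq:good}) with (\ref{eq:section}). So the total contribution of $\CG$ lies between two expressions of the form
$$
\frac{2^{d-1}}{\zeta(d)}\bigl(V_d(\beta)+O(\varepsilon)\bigr)\,e^{O(h)}\,\frac{\ell^{d-1}}\lambda\,
\Bigl(\sum_jh\,z_j\,G(e^{\pm Ch}z_j)+o(1)\Bigr).
$$
As $G$ is monotone and bounded, the sum over $j$ is $\int_\delta^{1/\delta}G+O_\delta(h)$. We add the errors of Step 2 and we pass to the limit.
\end{proof}

\section{The tail and the mean}

\subsection{The tail}

\begin{theorem}\label{th:tail}
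Let $\p$ be a convex polytope of dimension $d\geq3$, or an admissible polygon. Let $0<\beta<d-1$. In both models, when $R\to+\infty$,
$$
\PP(|D_R|>R^\beta)\sim\frac{2^{d-1}\kappa(\p)}{d!\,\zeta(d)}\;V_d(\beta)\,\frac{\log^{d-1}R}{R^\beta}.
$$
\end{theorem}
\begin{proof}
Put $\lambda=R^\beta$. Fix $0<\eta<\frac12$ and $0<\delta<\min(1,1/C_0)$. Let $Z$ be the number of $m$ such that $a_m>\delta\lambda$, and let $S=\sum_ma_m\one_{a_m\leq\delta\lambda}$. By (\ref{eq:pairs}),
\begin{equation}\label{eq:Z}
\E\bigl(Z(Z-1)\bigr)=o(1/\lambda).
\end{equation}

Let us estimate $\E S^2$. Write $S=S_1+S_2$, where $S_1$ consists of the terms with $a_m\leq\lambda^{1/2}$. By (\ref{eq:E3}), $\E S_1^2=o(\lambda)$. By (\ref{eq:E2}), the diagonal terms of $\E S_2^2$ contribute $O(\delta\lambda\ell^{d-1})$. For the other terms, we use $a_ma_{m'}\leq\lambda\min(a_m,a_{m'})$. By (\ref{eq:pairs-mean}), they contribute $o(\lambda)$.

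Let $\mathcal E$ be the event $|\rho|+C_0S>\eta\lambda$, where $\rho$ is the remainder of Lemma \ref{lem:truncation}. By the inequalities of Markov and Chebyshev,
\begin{equation}\label{eq:E}
\PP(\mathcal E)\ll\bigl(\delta\eta^{-2}+o(1)\bigr)\,\ell^{d-1}/\lambda .
\end{equation}
Outside $\mathcal E$, the difference between $D_R$ and the sum of the $Z$ terms $\tD_m$ with $a_m>\delta\lambda$ is at most $\eta\lambda$. Moreover, $|\tD_m|>\lambda$ implies $a_m>\delta\lambda$. Examining the cases $Z=0$, $Z=1$ and $Z\geq2$, we get
\begin{align*}
\one_{|D_R|>\lambda}&\leq\sum_m\one_{|\tD_m|>(1-\eta)\lambda}+\one_{\mathcal E}+Z(Z-1),\\
\one_{|D_R|>\lambda}&\geq\sum_m\one_{|\tD_m|>(1+\eta)\lambda}-\one_{\mathcal E}-Z(Z-1).
\end{align*}
We take expectations, and we apply Proposition \ref{prop:one}, summed over $L$, together with (\ref{eq:Z}) and (\ref{eq:E}). Then we let $\delta\to0$ and $\eta\to0$. The main term is non zero by Lemma \ref{lem:positive}.
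\end{proof}

\subsection{The mean}

\begin{theorem}\label{th:mean}
Let $\p$ be a convex polytope of dimension $d\geq3$, or an admissible polygon. In the translated model,
$$
\E|D_R|\sim\frac{2^{d-1}(d^d-d!)}{(d!)^3\,\zeta(d)}\;\kappa(\p)\,\log^dR .
$$
In the fixed model, $\E|D_R|\asymp\log^dR$.
\end{theorem}
\begin{proof}
The change of variable $\lambda=R^\beta$ gives
$$
\frac{\E|D_R|}{\ell^d}=o(1)+\int_0^\infty F_R(\beta)\,d\beta,\qquad
F_R(\beta)=\frac{R^\beta\,\PP(|D_R|>R^\beta)}{\ell^{d-1}}.
$$
By Theorem \ref{th:tail}, $F_R(\beta)$ tends to $c_d\kappa(\p)V_d(\beta)$ for $0<\beta<d-1$. Fatou's lemma gives $\E|D_R|\gg\ell^d$ in both models. The bound $\E|D_R|\ll1+\sum_m\E a_m\ll\ell^d$ follows from Lemma \ref{lem:truncation} and Proposition \ref{prop:amplitudes}.

In the translated model, the functions $x\mapsto\tD_m(\sigma,x)$ are orthogonal for each $\sigma$, since they have no common frequency. So, for $\lambda\geq1$,
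$$
\PP(|D_R|>\lambda)\ll\frac{\E|\rho|}\lambda+\sum_m\PP(a_m>\lambda)
+\frac1{\lambda^2}\sum_m\E\bigl(a_m^2\one_{a_m\leq\lambda}\bigr)\ll\frac{\ell^{d-1}}\lambda .
$$
Thus the functions $F_R$ are uniformly bounded. They vanish for $\beta>d-1+O(1/\ell)$, because $D_R\ll R^{d-1}$. We conclude by dominated convergence and (\ref{eq:intV}).
\end{proof}

\begin{example}
Let $\p$ be an admissible polygon with $n$ sides, no two of them parallel. In the translated model, $\kappa(\p)=n/12$ by Example \ref{ex:kappa}. Hence
$$
\PP(|D_R|>R^\beta)\sim\frac{n(1-\beta)}{2\pi^2}\,\frac{\log R}{R^\beta},\qquad
\E|D_R|\sim\frac n{4\pi^2}\log^2R .
$$
For $n=3$, this is (\ref{eq:triangle}).
\end{example}

\subsection{Arbitrary polygons}
To obtain the order of the mean, one direction is enough.

\begin{theorem}\label{th:polygon}
For every convex polygon, in the translated model,
$$
\Bigl(\frac1{4\pi^2}-o(1)\Bigr)\log^2R\leq\E|D_R|\ll\log^2R .
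$$
\end{theorem}
\begin{proof}
The upper bound is proved as in Theorem \ref{th:mean}. Fix a direction $L$ and $0<\gamma<1$. Let $X_m$ be equal to $|\tD_m|$ if $L(\xi^m)=L$ and $|\tD_m|>R^\gamma$, and to $0$ otherwise. By Proposition \ref{prop:one} and Fatou's lemma,
\begin{equation}\label{eq:lower}
\liminf_{R\to\infty}\frac1{\ell^2}\sum_m\E X_m\geq\frac{\kappa_L}{\zeta(2)}\int_\gamma^1(1-\beta)\,d\beta .
\end{equation}

Fix $\sigma$, and let $m_0\in\CP_R$ maximize $a_L(\xi^m)$. The function $D_{m_0}$ is obtained by averaging $D_R$ along the subtorus $\{\langle m_0,x\rangle\in\Z\}$. Hence $\int X_{m_0}\,dx\leq\int|D_R|\,dx$. For $m\neq m_0$, in the notation of Proposition \ref{prop:pairs} with $L'=L$, we have
$$
X_m\leq C_0\,b_{m,m_0}\,\one_{b_{m,m_0}>R^{\gamma/2}} .
$$
By (\ref{eq:pairs-mean}), $\sum_m\E X_m\leq\E|D_R|+o(1)$. We let $\gamma\to0$ in (\ref{eq:lower}) and we recall that $\kappa_L\geq\frac1{12}$.
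\end{proof}

\section{Appendix. An exponential sum}

We use the $k$-th derivative test of van der Corput (\cite{Ti}, Theorems 5.9, 5.11 and 5.13). Let $k\geq2$ and $K=2^{k-1}$. Let $f$ be a real smooth function on an interval of length $O(M)$, with $|f^{(k)}|\asymp\Lambda$. Then the sum of $\e(f(n))$ over the integers of this interval is
\begin{equation}\label{eq:corput}
\ll1+M\Lambda^{1/(2K-2)}+M^{1-2/K}\Lambda^{-1/(2K-2)} .
\end{equation}

\begin{lemma}\label{lem:corput}
Fix $q>1$ and $A>0$. When $M\to\infty$, uniformly for $1\leq|\tau|\leq M^A$, the sum of $\e(\tau|m|)$ over the primitive vectors $m\in\Z^d$ with $M\leq|m|<qM$ is $o(M^d)$.
\end{lemma}
\begin{proof}
We remove the condition of primitivity by M\"obius inversion. The divisors larger than $T$ contribute $O(M^d/T)$. A fixed divisor $t$ replaces $(M,\tau)$ by $(M/t,t\tau)$. So it is enough to prove the lemma for the sum over all integral vectors.

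Let $k\geq2$ be the least integer such that $\Lambda=|\tau|M^{1-k}\leq M^{-1/2}$. Then $\Lambda\geq M^{-3/2}$, and $k$ is bounded in terms of $A$. Since $\frac3{2(2K-2)}<\frac2K$ for $K\geq2$, the expression (\ref{eq:corput}) is $o(M)$.

Write $m=(n,m')\in\Z\times\Z^{d-1}$ and $b=|m'|$. For $b>0$, the phase is $f(n)=\tau b\,g(n/b)$, with $g(y)=\sqrt{1+y^2}$. Thus $f^{(k)}(n)=\tau b^{1-k}g^{(k)}(n/b)$.

Let $\eta>0$. We discard the vectors with $b<\eta M$. Then $n/b$ stays in a compact interval, where the non zero analytic function $g^{(k)}$ has finitely many zeros. We also discard the vectors for which $n/b$ is close to one of these zeros. This can be done so that $O(\eta M^d)$ vectors are discarded in all, for $M$ large. The others form $O_\eta(M^{d-1})$ intervals in $n$, on each of which $|f^{(k)}|\asymp_\eta\Lambda$. By (\ref{eq:corput}), they contribute $o(M^d)$. Finally, we let $\eta\to0$.
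\end{proof}

\end{document}
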